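\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\x}{{\tt x}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Permutation Trinomials with Arbitrary Exponent]{Determination of a Type of Permutation Trinomials with Arbitrary Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime power $q$ beyond an absolute constant, we determine all permutation trinomials of $\F_{q^2}$ of the form $\x^r(a+b\x^{q-1}+\x^{2(q-1)})$. Neither the exponent $r$ nor the characteristic is restricted. The case $r=1$ is a theorem of Hou.
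\end{abstract}

\maketitle

\section{Introduction}

A {\em permutation polynomial} (PP) of a finite field is a polynomial that acts bijectively on it. Hou \cite{Hou} determined the PPs of $\F_{q^2}$ of the form $a\x+b\x^q+\x^{2q-1}$. His trinomial is the case $r=1$ of
\begin{equation}\label{f}
f=\x^r\bigl(a+b\x^{q-1}+\x^{2(q-1)}\bigr),\qquad r\ge1,\quad a,b\in\F_{q^2}^*.
\end{equation}
In the present paper $r$ is arbitrary and may grow with $q$. Theorems~A and B of Section~2, for odd and even $q$ respectively, list four families of PPs of the form \eqref{f} and state that there are no others once $q$ exceeds an absolute constant. Some lower bound on $q$ is needed, but our proof gives no numerical value for it.

Whether $f$ is a PP depends on the action of a rational function on the $(q+1)$st roots of unity. Most classifications that followed \cite{Hou} concern functions of small degree or of a special shape; see \cite{DZ,LT} and their references. For arbitrary $r$ the degree may be comparable to $q$, and the Weil bound gives no information. The closest results with unrestricted $r$ are for binomials. Fan \cite{Fan} and Ni, Pang, Yu and Yuan \cite{NPYY} treat $\x^r(a+\x^{q-1})$. Tang and Fan \cite{TF} treat $\x^r(a+\x^{2(q-1)})$, which is the case $b=0$ of \eqref{f}.

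Section~3 contains the degenerate cases and the sufficiency. The necessity is proved in Section~4. As in \cite{Hou}, it starts from power sums. Their evaluation by residues, and the use of sparse exponents to control the digits of $r$, appear in \cite{TF}. We write the power sums as products of matrices by means of the Cartier operator, a device familiar from Christol's theorem; see \cite{Bri}. A recurrence argument then shows that, along any sequence of PPs, $r$ has a rational $p$-adic limit and $r/(q+1)$ has a rational real limit. A monodromy argument identifies these limits, and a last step shows that $r$ is determined by them. Two of our families come from exceptional rational functions of degrees $5$ and $7$; for such functions in general, see \cite{GMS}.

Throughout, $p$ is the characteristic of $\F_q$.

\section{Theorems A and B}

Let $f$ be as in \eqref{f} and put
\[
t=b^2/a,\qquad m=ab^{q-1}.
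\]
We call $t$ {\em split} if $\x^2+\x+1/t$ has two distinct roots in $\F_q$, and {\em inert} if this polynomial lies in $\F_q[\x]$ and is irreducible. For odd $q$, split means that $1-4a/b^2$ is a square of $\F_q^*$. For even $q$, split and inert mean that $t\in\F_q$ and that $\text{Tr}_{q/2}(a/b^2)$ is $0$ and $1$, respectively.

There is an absolute constant $q_0$ for which the following hold. In both theorems $\epsilon\in\{1,-1\}$.

\medskip
\noindent{\bf Theorem A.} {\em Let $q\ge q_0$ be odd. Then $f$ is a PP of $\F_{q^2}$ if and only if $\gcd(r,q-1)=1$ and one of the following holds.
\begin{itemize}
\item[(i)] $\gcd(r-2,q+1)=1$, $t$ is split, $m=1$.
\item[(ii)] $r-2\equiv\epsilon\pmod{q+1}$, $t$ is split, $t=3+m^{-\epsilon}$.
\item[(iii)] $3(r-2)\equiv\epsilon\pmod{q+1}$, $t$ is split, $t=m^{-\epsilon}$, $t^2+t+7=0$.
\item[(iv)] $r-2\equiv\frac{q+1}2\pmod{q+1}$, $a^{\frac{q+1}2}=-1$, and $b^{q+1}=4$ or $b^2=4a$.
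\end{itemize}}

\noindent{\bf Theorem B.} {\em Let $q\ge q_0$ be even. Then $f$ is a PP of $\F_{q^2}$ if and only if $\gcd(r,q-1)=1$ and either one of {\rm(i)--(iii)} holds, or
\begin{itemize}
\item[(v)] $2(r-2)\equiv\epsilon\pmod{q+1}$, $t$ is inert, $t=1+m^{-2\epsilon}$.
\end{itemize}}

The conditions are sufficient for every $q$. The trinomials of \cite{Hou} are those in (i) and (ii) with $r=1$. An instance of (iii) is $\x^7(7+\x^{12}+\x^{24})$ over $\F_{13^2}$. The polynomial $\x^5(5+2\x^6+\x^{12})$ is a PP of $\F_{7^2}$ that is not on the list, so the hypothesis $q\ge q_0$ cannot be dropped.

\section{Proof of Theorems A and B: Degenerate Cases and Sufficiency}

\subsection{Notation and power sums}\

Put $N=q+1$ and $\mu=\{x:x^N=1\}$. Let $k\equiv r-2\pmod N$, $0\le k<N$, and
\[
h=x^2+bx+a,\qquad h^*=a^qx^2+b^qx+1,\qquad R=h^*/h,\qquad g=x^kR.
\]
By a standard criterion \cite[Lemma~2.1]{Zie}, $f$ is a PP if and only if $\gcd(r,q-1)=1$, $h$ has no root in $\mu$, and $g$ permutes $\mu$. The substitution $x\mapsto1/x$ replaces $(k,a,b)$ by $(-k,1/a,b/a)$. It fixes $t$, and it inverts $m$ when $t\in\F_q$. Thus it preserves the list, changing the sign of $\epsilon$.

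Let $\al_1,\al_2$ be the roots of $h$. The roots of $h^*$ are $\be_i=\al_i^{-q}$. Put $\rho=\al_1/\al_2$; then $\rho\ne-1$ because $b\ne0$. The roots of $\x^2+\x+1/t$ are $-1/(1+\rho^{\pm1})$. Hence, for $\rho\ne1$,
\begin{equation}\label{type}
\begin{split}
t\text{ split}&\iff\al_1\be_1=\al_2\be_2,\quad\text{and then }m=\al_1/\be_2=\al_2/\be_1;\\
t\text{ inert}&\iff\al_1\be_2=\al_2\be_1,\quad\text{and then }m=\al_1/\be_1=\al_2/\be_2.
\end{split}
\end{equation}
A fractional linear map carries $\mu$ to $\mathbb P^1(\F_q)$ and $x\mapsto x^{-q}$ to the Frobenius map. We always use this $\F_q$-structure on the line. The functions $x^iR^j$ are defined over $\F_q$ for it.

Put $\om_z=d\log(1-z/x)=z\,dx/(x(x-z))$. Suppose that $h$ has no root in $\mu$. Apply the residue theorem to $x^nR^s\,dx/(x(x^N-1))$ and use $x^N\equiv x/\be_i\pmod{(x-\al_i)^q}$. For $1\le s\le q$ and $0<n<N$ this gives
\begin{equation}\label{sum}
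\sum_{x\in\mu}x^nR(x)^s=-\sum_i\Res_{\al_i}x^nR^s\om_{\be_i},
\end{equation}
where the sum is over the distinct roots of $h$. For $n=0$ the right side has the extra term $R(0)^s$. If $g$ permutes $\mu$, the left side vanishes when $n\equiv ks\pmod N$.

\subsection{The case $(a-b^{1-q})(b^2-4a)=0$}\label{deg}\

{\bf Case 1.} Assume that $a=b^{1-q}$, i.e., $m=1$. Then $g=a^qx^k$ and $t=b^{q+1}\in\F_q$. If $t$ is split, then $\al_i^N=\rho^{\pm1}\ne1$; otherwise $\al_i^N=m=1$. This gives (i).

{\bf Case 2.} Assume that $b^2=4a$, $m\ne1$, and $f$ is a PP. Then $q$ and $k$ are odd. Write $\al=\al_i$, $\be=\be_i$. For $s=1$, \eqref{sum} vanishes exactly when $n(\be-\al)=\be$, which determines $n$ modulo $p$. The values of $R$ on $\mu$ are squares in $\mu$, so $g^{1+N/2}=x^{k+N/2}R$ there. If $k\ne N/2$, both $k$ and one of $k\pm N/2$ would be solutions, which is impossible. Hence $k=N/2$ and $\al=-\be$, i.e., $a^{N/2}=-1$. So (iv) holds.

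\medskip
If $\al_1=\be_2$ or $\al_2=\be_1$, then taking $q$th powers shows that $h$ has a root in $\mu$ or $h^*=a^qh$; the latter means $m=1$. Thus for a PP outside Cases 1 and 2, the points $\al_1,\al_2,\be_1,\be_2$ are distinct.

\subsection{Sufficiency}\

Condition (i) was treated above. By symmetry, (ii) reduces to $k\equiv-1$, which is the case $r=1$. There Hou's theorems \cite{Hou} say that, when $m\ne1$, $f$ is a PP if and only if $t$ is split and $t=3+m$.

\medskip
$1^\circ$ Assume (iv). Since $r$ is odd, $q\equiv1\pmod4$. Put $b'=ab^q$, $X=x+a/x$ and $D=x-a/x$. Then
\[
aR=(X+b')/(X+b),
\]
and for $x\in\mu$ we have $aX^q=X$ and $aD^q=-D\ne0$. Since $b^{q+1}=\pm4$ is a square of $\F_q$, the equality $b=b'$ would give $a^{N/2}=1$. So $b\ne b'$, and $X+b\ne0$ on $\mu$.

The pair $(X,x^{N/2})$ determines $x\in\mu$. Hence $g(x)=g(x_1)$ with $x\ne x_1$ forces $R(x_1)=-R(x)$, that is,
\[
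(2X+b+b')(2X_1+b+b')=(b-b')^2.
\]
If $b^{q+1}=4$, this gives $D_1/D=\pm(b-b')/(2X+b+b')$. If $b^2=4a$, then $b'=-b$, and it gives $D_1/D=\pm\sqrt{-1}\,b/X$. In both cases $(D_1/D)^q=-D_1/D$, whereas $D_1/D\in\F_q^*$. So $g$ permutes $\mu$.

\medskip
$2^\circ$ Let $G=xR^V$ and $h_1=(x-\be_1)(x-\be_2)$. On the curve $G(x)=G(y)$ we have $x=\tau^Vy$ with $\tau=R(y)/R(x)$. So this curve is birational to $\Phi=0$, where
\[
\Phi=\tau h_1(\tau^Vy)h(y)-h_1(y)h(\tau^Vy).
\]

\begin{lem}\label{fact}
Let $\al_1,\al_2,\be_1,\be_2$ be distinct. Let $V=3\ne p$ and $i'=3-i$, or let $V=2=p$ and $i'=i$. Consider factorizations
\begin{equation}\label{Phi}
\Phi=(\tau-1)\prod_{i=1}^2\bigl(\tau^Vy^2-S_i(\tau)y+c_i\bigr)
\end{equation}
with $S_i=\al_i\tau^V+\dots+\al_{i'}$ and $c_i=\al_{i'}\be_{3-i}=\al_i\be_{3-i'}$. Such a factorization exists if and only if $t,m$ satisfy {\rm(iii)} (for $V=3$) or {\rm(v)} (for $V=2$) with $\epsilon=1$.
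\end{lem}

\begin{proof}
Put $\sigma=\al_1+\al_2$, $\sigma'=\be_1+\be_2$, $a'=\be_1\be_2$ and $P=\tau^V$. Then \eqref{Phi} means
\begin{align*}
(\tau-1)(S_1+S_2)&=\sigma(\tau P-1)+\sigma'(\tau-P),\\
(\tau-1)\bigl(S_1S_2+P(c_1+c_2-\sigma\sigma')\bigr)&=a(\tau P^2-1)+a'(\tau-P^2),\\
(\tau-1)(c_2S_1+c_1S_2)&=a\sigma'(\tau P-1)+a'\sigma(\tau-P).
\end{align*}

Let $V=3$. The condition on $c_i$ says that $t$ is split. With $\nu=1/m\ne1$, the system becomes
\begin{gather*}
S_1+S_2=\sigma\bigl(1+(1-\nu)(\tau+\tau^2)+\tau^3\bigr),\\
S_1S_2=a\bigl(1+(1-\nu^2)(\tau+\dots+\tau^5)+\nu(t-2)\tau^3+\tau^6\bigr).
\end{gather*}
The right sides are palindromic, so $S_2$ is the reverse of $S_1=\al_2+s_1\tau+s_2\tau^2+\al_1\tau^3$. The coefficients of $\tau$ give $s_i=(1-\nu)\al_{i'}(\nu\al_i-\al_{i'})/(\al_i-\al_{i'})$. What remains are the value at $\tau=1$ and the coefficient of $\tau^2$ in the second equation:
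\[
t(4-\nu)=7+5\nu,\qquad(4-t)(2+2\nu-t)=(1-\nu)\bigl((1+\nu)^2-\nu t\bigr).
\]
Here $\nu\ne4$ since $p\ne3$. Eliminating $t$ gives $(\nu-1)^3(\nu^2+\nu+7)=0$. So the system is equivalent to $\nu^2+\nu+7=0$, $t=\nu$.

Let $V=2$ and $S_i=\al_i(1+\tau^2)+s_i\tau$. The first two equations say that
\[
\{s_1,s_2\}=\{\al_1+\be_2,\ \al_2+\be_1\},\qquad\al_1s_2+\al_2s_1=a+a'.
\]
If $s_1=\al_1+\be_2$, the last relation gives $s_1s_2=0$, which is false. Hence $s_1=\al_2+\be_1\ne s_2$ and $\sigma^2+c_1+c_2=a+a'$. The third equation reads $(c_1+c_2)(s_1+s_2)=0$. So the system is equivalent to $c_1=c_2$, $\sigma^2=a+a'$. Now use \eqref{type}.
\end{proof}

Assume (iii) or (v), say with $\epsilon=1$, and let $V=3$ or $2$ accordingly. In (iii) we have $p\ne3$ since $t$ is split. Hence $m\ne1$ and $(1+2t)^2=-27\ne0$, and the latter says that $m\rho^{\pm1}\ne1$. In (v) we have $1\ne m\in\F_q$ and $\rho\notin\F_q$. So the four points are distinct and \eqref{Phi} holds.

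A nondiagonal component of $G(x)=G(y)$ contains a point $(\infty,\al_i)$. It then belongs to the $i$th quadratic factor of \eqref{Phi}, as one sees at $\tau=\infty$. It therefore does not contain the Frobenius image $(0,\be_i)$ of that point, as one sees at $\tau=0$. Thus the diagonal is the only geometric component defined over $\F_q$. A separable rational function with this property permutes the rational points \cite{Coh,GTZ}. Since $g^V=G$ on $\mu$, $g$ permutes $\mu$.

\section{Proof of Theorems A and B: Necessity}

Assume that there is a sequence of PPs \eqref{f} with $q\to\infty$, none of which is on the list. By \S\ref{deg}, the points $\al_i,\be_i$ are distinct. Fix a nonprincipal ultrafilter. Limits are taken along it, and assertions about the sequence are meant for almost all terms.

Let $F$ be the ultraproduct of the fields $\overline\F_q$. We keep the names $\al_i,\be_i,R$ over $F$. Either $p$ is constant and $\text{char}\,F=p$, or $p\to\infty$ and $\text{char}\,F=0$. For a sequence of integers $n$, let $\langle n\rangle$ be its limit in $\Z_p$ in the first case and its image in $F$ in the second. The series $(1+z)^n$ then becomes $(1+z)^{\langle n\rangle}\in F[[z]]$. Put
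\[
\theta=\lim k/N\in[0,1],\qquad\kappa=\langle k\rangle.
\]
By symmetry we may assume that $k/N=\theta$ or $k/N>\theta$.

\subsection{The case $k/N=\theta$}\

Here $\chi(x)=x^k$ is a character of $\mu$ of fixed order $V$. We use the following consequence of the Weil bound. Let $\psi$ be a function of bounded degree, with a simple zero or pole, on an absolutely irreducible curve of bounded genus, both defined over $\F_q$. Then $\chi\circ\psi$ takes each $V$th root of unity at $\gg q$ rational points.

Let $\iota$ be the involution with $R\circ\iota=R$; it preserves $\mu$. Since $g(x)/g(\iota x)=\chi(x/\iota x)$, the function $x/\iota x$ has no simple zero or pole. So $\iota$ preserves $\{0,\infty\}$, and $\rho\ne-1$ gives $\iota x=a/x$. Now $\chi(x^2/a)=1$ has at most two solutions in $\mu$. Hence $V$ is even, $q$ is odd and $a^{N/2}=-1$.

The map $R^V=g^V$ is $V$-to-one on $\mu$. So the curves $C_\zeta:R(x)=\zeta R(y)$, $\zeta^V=1$, have $VN$ rational points in total. Since $C_1$ has about $2q$ points, some other $C_\zeta$ is reducible. This $\zeta$ permutes the two branch points of $aR$. They are nonzero and finite, and they are the roots of
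\[
\Delta(y)=(b^2-4a)y^2-2a(b^{q+1}-4)y+a^2b^{2q}-4a.
\]
Hence $\zeta=-1$ and $b^{q+1}=4$.

Suppose that $V>2$ and take $\zeta\ne\pm1$. Then $C_\zeta$ is absolutely irreducible, and $\chi(y/x)\ne\zeta$ at its rational points. So $y/x$ has no simple zero or pole on it. As $aR(0)=aR(\infty)=1$, this forces $\Delta(\zeta)=\Delta(\zeta^{-1})=0$. Thus $\zeta^2=-1$, so that $4\mid N$, and $a=\pm b^{1-q}$. Then $a^{N/2}=1$, a contradiction. So $V=2$ and (iv) holds, contrary to assumption.

\subsection{The case $k/N>\theta$, rationality of the limits}\

From now on $k/N>\theta$. For fixed $s\ge1$, the residue of $ks$ modulo $N$ is $ks-\lfloor s\theta\rfloor N\ne0$. Let $\gamma_i\in F^*$ be the image of $\al_i^k$. By \eqref{sum},
\begin{equation}\label{E}
\sum_i\gamma_i^s\Res_{\al_i}(x/\al_i)^{\kappa s}(x/\be_i)^{-\lfloor s\theta\rfloor}R^s\om_{\be_i}=0\qquad(s\ge1).
\end{equation}

Over a perfect field of characteristic $p$, define matrices with rows and columns indexed by $z',z\in\{\al_1,\al_2,\be_1,\be_2\}$:
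\[
M(s,n)_{z'z}=\Res_{z'}(x/z)^nR^s\om_z,\qquad s,n\in\Z.
\]
We have $M(0,n)=I$. The $\be$-rows vanish for $s>0$ and the $\al$-rows vanish for $s<0$. Let $B(s,n)$ be the $(\al,\be)$ block if $s>0$ and the $(\be,\al)$ block if $s<0$. Up to nonzero row and column factors, $B(\pm1,n)$ is a Cauchy matrix, so it is invertible.

\begin{lem}\label{car}
If $P$ is a power of $p$ and $|s|<P$, then
\[
M(s+Ps',n)=M(s',\lceil n/P\rceil)^{(P)}M(s,n),
\]
where $(P)$ denotes the entrywise $P$th power.
\end{lem}

\begin{proof}
Put $n'=\lceil n/P\rceil$ and $\phi=x^{n-Pn'}R^s\om_z$. This form is regular at $\infty$ and has poles of order at most $P$. Let $\mathcal C$ be the $(\log_pP)$th power of the Cartier operator. Then $\mathcal C\phi$ has simple poles and is regular at $\infty$, so $\mathcal C\phi=\sum_{z'}(\Res_{z'}\phi)^{1/P}\om_{z'}$. Apply $\Res(\psi^P\phi)=(\Res\psi\,\mathcal C\phi)^P$ with $\psi=x^{n'}R^{s'}$, and note that $\Res_{z'}\phi=z'^{-Pn'}\Res_{z'}x^nR^s\om_z$.
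\end{proof}

\begin{prop}\label{rat}
Both $\theta$ and $\kappa$ are rational.
\end{prop}

\begin{proof}
We use only \eqref{E} and the nonvanishing of $\gamma_i$, of $\al_1+\al_2$, and of the four points and their differences. By Cassels' theorem \cite{Cas}, a finitely generated field of characteristic $0$ embeds in some $\mathbb Q_p$ so that finitely many given nonzero elements become units. Reducing modulo this prime, we may assume that the characteristic is $p$ and $\kappa\in\Z_p$. Reducing modulo a maximal ideal, we may then assume that $\al_i,\be_i,\gamma_i$ and the coefficients of $R$ lie in a finite field $\F_Q$. Put $d=Q-1$.

\medskip
$1^\circ$ {\em The solenoid.} The matrix $M(s,n)$ extends continuously to $n\in Z=\Z_p\times\Z/d\Z$. Let $\mathbb S=(\mathbb R\times Z)/\Z(1,-1)$. This is a compact group, and multiplication by $Q$ is an automorphism of it. Let $\pi:\mathbb S\to\mathbb R/d\Z$ be the quotient by $\Z_p$. A {\em bracket} $[\,\cdot\,]:\mathbb S\to Z$ is either of the maps
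\[
(x,n)\mapsto n+\lceil x\rceil,\qquad(x,n)\mapsto n+\lfloor x\rfloor+1.
\]
We write $\lceil\,\cdot\,\rceil$ for the first. We need two facts.

(a) {\em If $y_\nu\to y$ and $x_\nu\to x$ in $\mathbb S$, then there is a bracket $[\,\cdot\,]'$ with $\lim[y_\nu+Lx_\nu]=[y+Lx]'$ for all large integers $L$.} Indeed, the bracket that occurs is decided by the sign of the real coordinate of $(y_\nu-y)+L(x_\nu-x)$, and this sign is monotone in $L$.

(b) {\em If $Q^iy$ has only torsion limit points as $i\to+\infty$ (resp.\ $i\to-\infty$), then the real (resp.\ $p$-adic) coordinate of $y$ is rational.} After multiplying $y$ by an integer, we may assume that $0$ is a limit point. Let $\mathcal N=[-\frac1{4Q},\frac1{4Q}]\times Q\Z_p$. A point whose forward (resp.\ backward) orbit stays in $\mathcal N$ has real (resp.\ $p$-adic) coordinate $0$. So we are done if the orbit of $y$ eventually stays in $\mathcal N$. Otherwise it makes arbitrarily long finite visits to $\mathcal N$. Their last points accumulate at a nonzero point with a half-orbit in $\mathcal N$. This point is not periodic, hence not torsion, which proves (b).

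Put $\xi=(-\theta,(\kappa,0))\in\mathbb S$ and assume that the proposition is false. By (b) there is a sequence $I_\nu$, tending to $+\infty$ or to $-\infty$, such that
\[
Q^{I_\nu}\xi\to\eta,\qquad Q^{-I_\nu}\xi\to\eta',\qquad\eta\text{ is not torsion}.
\]
Replacing $I_\nu$ by $-I_\nu$ if necessary, we may assume that $\pi\eta'$ is rational or that $\pi\eta$ and $\pi\eta'$ are both irrational. We may also assume that $I_\nu$ is monotone with gaps at least $2$, and that the real coordinate of $Q^{I_\nu}\xi-\eta$ has constant sign.

\medskip
$2^\circ$ {\em Words.} Let $s>0$, $s\equiv1\pmod d$. An {\em $s$-word} is a sum $w=\sum_js_jQ^{i_j}$, with integers $i_1<i_2<\cdots$ and $|s_j|<Q^{i_{j+1}-i_j}$, such that one $s_j$ equals $s$, the others are $\pm1$, and the signs are $+,-,\dots,-,+$. Apply \eqref{E} to the positive integer $Q^{-i_1}w\equiv1\pmod d$. By Lemma~\ref{car},
\[
\tr\Bigl(\text{diag}(\gamma_1,\gamma_2)\prod_jB\bigl(s_j,\lceil Q^{-i_j}w\xi\rceil\bigr)\Bigr)=0,
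\]
where factors with larger $j$ stand to the left.

For $L\ge1$ put $w'_\nu=\pm(1-Q^{-1})\sum_{j=1}^LQ^{I_{\nu+j}}$, with the sign of $I_\nu$. For large $\nu$, $w+w'_\nu$ is again an $s$-word. Moreover $w'_\nu\xi\to L\zeta$, where $\zeta=\pm(1-Q^{-1})\eta$. In the limit,
\begin{equation}\label{AL}
\tr\Bigl(A_L(w)\prod_jB\bigl(s_j,[Q^{-i_j}(w\xi+L\zeta)]\bigr)\Bigr)=0,
\end{equation}
with a bracket independent of $w$ and $L$. The invertible matrix $A_L(w)$ is the product of $\text{diag}(\gamma_1,\gamma_2)$ and $2L$ factors $\lim B(\pm1,\lceil y_\nu+wx_\nu\rceil)$. In each factor, $y_\nu$ and $x_\nu$ are independent of $w$, and $x_\nu$ tends to $\eta'$ or $Q\eta'$. Note that $B(\pm1,[y])$ depends only on $\pi y$.

\medskip
$3^\circ$ {\em Removing the dependence of $A_L$ on $s$.} For each $s$ we choose a sequence of $s$-words $w_\nu$.

If $\pi\eta'$ is rational, take $w_\nu=s+(Q-1)Q^\nu$. By (a), for fixed $L$ and large $\nu$, $A_L(w_\nu)$ depends only on $\pi(w_\nu\eta')$, which lies in a fixed finite set.

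Otherwise use (b) to choose $a_\nu\to-\infty$, with gaps tending to infinity, such that $Q^{-a_\nu}\eta$ has a nontorsion limit and $Q^{a_\nu}\eta'$ has a limit $y^*$. With $c=(s-1)/d$, take
\[
w_\nu=sQ^{a_{\nu+2c}}+\sum_{j=1}^c\bigl(Q^{a_{\nu+2j-2}}-Q^{1+a_{\nu+2j-1}}\bigr).
\]
Then $w_\nu\eta'\to(s-cd)y^*=y^*$. Since $\pi\eta'$ is irrational, $\pi(w_\nu\eta')\ne\pi y^*$ for large $\nu$. So for fixed $L$ and large $\nu$, $A_L(w_\nu)$ depends only on the side of $\pi y^*$ on which $\pi(w_\nu\eta')$ lies.

In both cases only finitely many functions $L\mapsto\lim A_L(w_\nu)$ arise as $s$ varies. Color the integers $L$ with finitely many colors so that all these functions are constant on each color.

In both cases, also, there are $\zeta_1,\zeta_2\in\mathbb S$, independent of $s$ and with $\zeta_1$ not torsion, such that $Q^{-i_j}\zeta$ tends to $\zeta_1$ at the position of $s$ in $w_\nu$, and to $\zeta_2$ or $Q\zeta_2$ at the other positions. By (a), for large $L$ the limit of the product in \eqref{AL} has one factor $B(s,[y+L\zeta_1])$, and its other factors are of the form $B(\pm1,[y_j+L\zeta_2])$ or $B(\pm1,[y_j+QL\zeta_2])$. The brackets and the points $y,y_j$ do not depend on $L$.

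\medskip
$4^\circ$ {\em Shifting $n$.} Let $H\subset\mathbb S\times\mathbb R/d\Z$ be the closed group generated by $(\zeta_1,\pi\zeta_2)$. If $H$ met $\Z_p\times0$ trivially, it would embed in a torus. Its image in $\mathbb S$ would then be an infinite compact Lie group. This is impossible, since $\mathbb S$ has no $p$-torsion. So $H\supset P\Z_p\times0$ for some power $P>1$ of $Q$.

The limit sets of the points $L(\zeta_1,\pi\zeta_2)$, taken color by color, are closed and cover $H$. Hence one of them contains a nonempty open set $O$. Shrinking $O$ and enlarging $P$, we make $O$ invariant under $P\Z_p\times0$. Neither $O$ nor $P$ depends on $s$.

Given $s$, the brackets in $3^\circ$ define functions on $H$. They are continuous outside a nowhere dense set that is invariant under $P\Z_p\times0$, because a continuous homomorphism $H\to\mathbb R/d\Z$ is open or has finite image. Take a coset of $P\Z_p\times0$ in $O$ outside this set, and approximate each of its points using large $L$ of the chosen color. All factors except the one belonging to $s$ are constant on the coset. So there are an invertible matrix $A_s$ and an integer $n_s$ with
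\[
\tr\bigl(A_sB(s,n_s+dPl)\bigr)=0\qquad\text{for all }l\in\Z.
\]

\medskip
$5^\circ$ Take $s=1+Pc$ with $d\mid c$. Lemma~\ref{car} turns the last identity into
\[
\sum_i\Res_{\al_i}(x/\al_i)^{n'+dl}R^c\phi_i=0\qquad(l\in\Z),
\]
with nonzero $\phi_i\in\F_Q\om_{\al_1}+\F_Q\om_{\al_2}$ that depend on $c$ but not on $l$. The exponents $n'+dl$ are dense in $\Z_p$. Hence $\sum_iR(\al_iy)^c\phi_i(\al_iy)$ is regular at $y=1$.

Put $\psi=R(\al_1y)/R(\al_2y)$. Then $\psi^c\phi_1(\al_1y)+\phi_2(\al_2y)$ vanishes to order at least $c$ at $y=1$. There are arbitrarily large $c<c'$, with $c'-c$ bounded, that give the same pair $(\phi_1,\phi_2)$. Since $\phi_1$ has at most one zero, $\psi^{c'-c}-1$ vanishes to order at least $c-1$. So $\psi$ is constant. Comparing poles gives $\rho^2=1$, a contradiction.
\end{proof}

\subsection{The case $k/N>\theta$, the limiting function}\label{mon}\

Write $\theta=j_0/V$ in lowest terms, and put $K=Vk-j_0N$ and $U=\langle K\rangle\in\mathbb Q$. Then $K>0$ and $S:=N/K\to\infty$. We speak of the {\em wild case} if $\text{char}\,F=p$ divides $V$, and of the {\em tame case} otherwise. In the wild case $U$ is a $p$-adic unit.

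Choose $a_1,b_1$ with $a_1j_0+b_1V=1$. Adjoin to $\overline\F_q[T^{\pm1}]$ an element $x$ with $x^KR^V=T^V$, and put $W=(g/T)^{a_1}x^{Nb_1}$. Then $W^V=x^N$. The norm of $1-1/W$ is a Laurent polynomial in $T$. It has a finite nonzero value $C$ at $T=\infty$ and a pole of order $N$ at $T=0$, and it vanishes on $g(\mu)=\mu$. So it equals $C(1-T^{-N})$.

Replacing $T$ by $TX^{j_0}$ shows that the norm of $1-X/W$ is $C(1-T^{-N}X^{-j_0N})$ modulo $X^V-1$. Near $T=\infty$, the $K$ roots $x$ that tend to $\infty$ contribute $1+O(T^{-S})$ to this norm. The other roots tend to $\al_1$ or $\al_2$. Each coefficient of their contribution is a universal expression in boundedly many Laurent coefficients of $x^KR^V$ and $g^{a_1}x^{Nb_1}$ at $\al_i$. So we may pass to $F$, with the following result.

Let $\A_i$ be the set of the $V$ distinct solutions near $\al_i$ of
\[
\al_i^K(x/\al_i)^UR(x)^V=T^V.
\]
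They are algebraic over $F(T)$. For $x\in\A_i$ there is $W_x$ with $W_x^V=x/\be_i$, and with $\A=\A_1\cup\A_2$,
\begin{equation}\label{mult}
\prod_{x\in\A}(X-W_x)\equiv C\prod_{x\in\A}W_x\pmod{X^V-1}.
\end{equation}
Taking the product over the roots of $X^V-1$ gives
\begin{equation}\label{norm}
\prod_i\prod_{x\in\A_i}(1-\be_i/x)=C^V.
\end{equation}

Consider any place of $\overline{F(T)}$ over $T=0$, with $\ord T^V=1$. Let $z_0$ be the number of $x\in\A$ that tend to $0$. Let $z_1$ be the number of pairs $(i,x)$ with $x\in\A_i$ tending to $\be_i$. Some place has $z_1>0$. By \eqref{norm} it has $z_0>0$, so $U>0$. At every place, \eqref{norm} now gives $z_1/V=z_0/U$.

If $z_0>0$, reduction of \eqref{mult} shows that $z_1\ge V$. In the tame case, valuations in \eqref{mult} show that every $V$th root of unity is the limit of equally many $W_x$. So $V\mid z_1$, while $z_1<2V$. Thus
\begin{equation}\label{dich}
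z_0=z_1=0\quad\text{or}\quad z_0\ge U,\ z_1\ge V,\quad\text{with equalities in the tame case}.
\end{equation}

Write $U/V=u/v$ in lowest terms and put $G_0=x^uR^v$.

\begin{lem}\label{wild}
In the wild case, the curve $G_0(x)=cG_0(y)$ is irreducible for $c\ne0,1$. For $c=1$ it has only one nondiagonal component, unless $(u,v)=(1,2)$.
\end{lem}

\begin{proof}
Here $p\mid v$. Choose $\zeta$ with $\zeta^v=1/c$, taking $\zeta=1$ if $c=1$. With $x=\tau^vy$, the curve is birational to
\[
\Psi:=\zeta\tau^uh^*(x)h(y)-h^*(y)h(x)=0.
\]
Since $\rho\ne-1$, the only factor of $\Psi$ free of $y$ is $\tau-1$, which occurs when $c=1$. Remove it, and put $u'=u-1$ in that case and $u'=u$ otherwise. Suppose that the rest is a nontrivial product $\Psi_1\Psi_2$.

The Newton polygon of this product is the sum of the segments from the origin to $(u',0)$, $(0,2)$ and $(2v,2)$, and its edge polynomials are squarefree. By Bernstein's theorem \cite{Ber}, the number of common zeros of $\Psi_1,\Psi_2$ in the torus, with multiplicity, is the mixed area of their polygons. Let the polygon of $\Psi_1$ have vertical edges of lattice lengths $n_1,n_1'$ and slanted edges of lattice lengths $n_2,n_2'$. These are at most $2$, and $n_1+n_2=n_1'+n_2'\in\{1,2,3\}$. With $\bar n_i=(n_i+n_i')/2$, the mixed area is at least
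\[
u'+v\bigl(\bar n_1(2-\bar n_2)+\bar n_2(2-\bar n_1)+\tfrac12(n_1-n_1')^2\bigr)\ge u'+2v.
\]

On the other hand, $\tau\Psi_\tau=u\zeta\tau^uh^*(x)h(y)$. So at a singular point in the torus, $x$ and $y$ are both roots of $h$ or both roots of $h^*$. Given $(x,y)$, the equation $\Psi_y=0$ determines $\tau^u$ and hence $\tau$. The point is a node, because $\Psi_{\tau\tau}=0\ne\Psi_{\tau y}$. If $x=y$, then $c=1$ and one branch is $\tau=1$. So $\Psi_1,\Psi_2$ have at most four common zeros, all simple. Thus $u'=0$ and $v=2$.
\end{proof}

\begin{prop}\label{U1}
We have $U=1$ and $\al_1^{K-1}=\al_2^{K-1}$. In the wild case, $V=2$.
\end{prop}

\begin{proof}
Let $\Omega_c$ be the set of roots of $cG_0(x)=T^v$, and let $\Gamma$ be the absolute Galois group of $F(T^v)$. Every element of $\A$ lies in some $\Omega_c$. If $U\in\Z$, then $\A_i$ meets exactly those $\Omega_c$ with $c^{V/v}=\al_i^{K-U}$, each in $v$ elements. Fix a place over $T=0$. Its inertia group has three orbits on $\Omega_c$, of sizes $u,v,v$, which tend to $0,\be_1,\be_2$.

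\medskip
{\bf The wild case.} The functions $f_i(x)=\ord(1-\be_i/x)$, $i=1,2$, on $\Omega_c$ are linearly independent and have sum zero. For $\gamma\in\Gamma$ put
\[
D_c(\gamma)=\sum_i\sum_{x\in\A_i\cap\Omega_c}f_i(\gamma x).
\]
This is a matrix coefficient of the sum-zero part of $\mathbb C^{\Omega_c}$. By Lemma~\ref{wild}, these representations have no common constituents for different $c$. Since $\sum_cD_c=0$ by \eqref{norm}, each $D_c$ is zero.

If $(u,v)\ne(1,2)$, the representations are irreducible. Burnside's theorem then makes every $\A_i\cap\Omega_c$ empty or equal to $\Omega_c$, which is absurd. So $(u,v)=(1,2)$ and $U=V/2\in\Z$.

If $\Omega_c$ met $\A_1$ but not $\A_2$, then $D_c(\gamma)$ would be negative whenever $\gamma x\to0$ for some $x\in\A_1\cap\Omega_c$. So $\al_1^{K-U}=\al_2^{K-U}$, and $\A$ omits exactly one element from each of $U$ sets $\Omega_c$. Suppose that $U>1$. Since $\Gamma$ is transitive on $\Omega_c\times\Omega_{c'}$, at some place one omitted element tends to $0$ and another does not. Then $0<z_0<U$, contrary to \eqref{dich}.

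\medskip
{\bf The tame case.} By \eqref{dich}, $U\in\Z$. Let $\mathcal Z$ be the $\Gamma$-orbit of the tuple of the $2V/v$ nonempty sets $\A_i\cap\Omega_c$. The mean of $z_0$ over $\mathcal Z$ is $2vU/(u+2v)$. By \eqref{dich}, a proportion $u/(u+2v)$ of the tuples have $z_0=z_1=0$. There is only one such tuple, so $|\mathcal Z|=(u+2v)/u$.

Fix a coordinate $(i,c)$. Each element of $\Omega_c$ lies in that coordinate of exactly $v/u$ tuples. Hence $u=1$. We obtain a $\Gamma$-invariant incidence of valency $v$ between the transitive sets $\Omega_c$ and $\mathcal Z$, both of size $2v+1$. On either side, the number of elements with the same neighbors as a given one divides both $v$ and $2v+1$. So distinct elements have distinct sets of neighbors.

Suppose first that $v>1$. Let $o\in\Omega_c$ be the element that tends to $0$, and let $\mathcal Z_o$ be its set of neighbors. Each member of $\mathcal Z_o$ has $v-1$ neighbors in the two inertia orbits of size $v$. So its own inertia orbit has size divisible by $v$, and $\mathcal Z_o$ is a single inertia orbit.

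Let $o'\in\Omega_{c'}$ be the corresponding element for another coordinate. Then $\mathcal Z_o$ and $\mathcal Z_{o'}$ are equal or disjoint. If they are equal, the stabilizer $\Gamma_o$ fixes $o'$. If they are disjoint, the neighbors of $\mathcal Z_o$ in $\Omega_{c'}$ form a $\Gamma_o$-invariant set that omits $o'$ and has more than $v$ elements. It must be $\Omega_{c'}\setminus\{o'\}$, and again $\Gamma_o$ fixes $o'$. Hence $c'G_0\circ\varphi=cG_0$ for a fractional linear map $\varphi$. This map fixes the simple zero $0$ and the simple pole $\infty$ and permutes $\al_1,\al_2$. As $\rho\ne-1$, it is the identity, and $c=c'$. This proves the assertions.

Now let $v=1$ and fix $x\in\A_1$. The incidences are bijections. So every element of $\A_i$ is $\varphi(x)$ for a fractional linear $\varphi$ with $G_0\circ\varphi/G_0$ constant. We have $\varphi(\al_1)=\al_i$, and the place with $z_0=z_1=0$ gives $\varphi(\be_2)=\be_{3-i}$. Suppose that $\varphi(0)=0$. If $i=1$, then $\varphi$ is the identity. If $i=2$, then $\varphi$ is an involution that interchanges $\al_1,\al_2$ and fixes $0,\infty$, contrary to $\rho\ne-1$. So $z_0=1$ at a place where $x\to0$, and $U=1$. The map $\varphi$ belonging to $\A_2$ permutes the zeros of $G_0$ cyclically. It thus has order $3$ and also permutes the poles cyclically. Evaluation at a fixed point of $\varphi$ gives $G_0\circ\varphi=G_0$.
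\end{proof}

Put $G=xR^V$. By the proposition, $\A$ consists of all roots but one, say $x_0$, of an equation $G(x)=Y$. At any place where $x_0\to0$ we have $z_0=z_1=0$, so $\A_i$ tends to $\be_{3-i}$. Hence $\A_1$ and $\A_2$ are orbits of the stabilizer of $x_0$ in the monodromy group of $G$. Denote the corresponding orbits for a root $x$ by $\A_i(x)$.

If $V$ is odd, these two suborbits are paired with each other, because no graph on $2V+1$ vertices is regular of odd valency. The group then has odd order. Suppose also that $V>1$. The form $dG/G$ has four zeros, so $G$ has a branch point other than $0,\infty$. Its ramification indices $e$ are odd and satisfy $\sum(e-1)\le4$. So some nontrivial element of the group moves at most $6$ roots. But an element that takes $x_0$ to $x\ne x_0$ moves $x_0$, $x$, and the $z_1=V$ roots in $\bigcup_i\A_i(x_0)\cap\A_{3-i}(x)$. Hence $V=3$.

If $V=2$, the group has even order, so both suborbits are self-paired.

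For $V=3$ and for $V=2=p$, the component $y\in\A_i(x)$ of $G(x)=G(y)$ therefore passes through
\[
(\infty,\al_i),\quad(\be_{3-i'},0),\quad(0,\be_{3-i}),\quad(\al_{i'},\infty).
\]
These are its branches at $\tau=\infty$ and at $\tau=0$. As a polynomial in $y$, $\Phi/(\tau-1)$ has leading coefficient $\tau^{2V}$ and a nonzero constant as constant term. So we obtain the factorization \eqref{Phi}, and Lemma~\ref{fact} applies.

{\em It remains to prove that $K=1$.} Indeed, we then have $Vk\equiv1\pmod N$. If $V$ is even, then so is $q$, and $V=2$. So $V\le3$, and Hou's theorems and Lemma~\ref{fact} give (ii), (v) or (iii), contrary to assumption.

Assume therefore that $K=1+c_0P$, where $P$ is a power of $p$ and $p\nmid c_0$. Since $U=1$, we have $P\to\infty$. For $1\le s\le q$, let $n$ be the residue of $ks$ modulo $N$, let $J=\lfloor s/S\rfloor$, and let $i_0$ be the residue of $sj_0+J$ modulo $V$. Then
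\begin{equation}\label{n}
Vn=sK+(i_0-J)N.
\end{equation}

\subsection{The case $k/N>\theta$, proof that $K=1$ in the tame case}\

\begin{lem}\label{R}
Let $\phi_1,\phi_2\in F\om_{\be_1}+F\om_{\be_2}$ be not both zero. Let $e\in\Z$, let $n\in\Z_p$ (or $n\in F$ if $\text{\rm char}\,F=0$), and put $\lambda=n-e/V$. Suppose that
\[
\sum_i\Res_{y_i}G^l(x/y_i)^nR^e\phi_i=0,
\]
either with $y_i=\al_i$ for all large $l$, or with $y_i=\be_i$ for all large $-l$. Then $\lambda\in\mathbb Q$ and $\lambda\ge-1$. If $\phi_1,\phi_2$ are linearly independent, then $0\le\lambda<1$.
\end{lem}

\begin{proof}
Take local traces under $G$. The hypothesis says that
\begin{equation}\label{tr}
\sum_x(x/y_i)^nR(x)^e\phi_i(x)=\Lambda(Y)\,dY,\qquad\Lambda\in F[Y^{\pm1}],
\end{equation}
where $x$ runs over the $2V$ roots of $G(x)=Y$ near $y_1$ and $y_2$.

Let $E$ be the splitting field of $G(x)=Y$. By \eqref{tr}, $1$ and the series $(x/y_i)^n$ are linearly dependent over $E$. The Hasse derivatives of each of these series are $E$-multiples of it. Differentiating a shortest relation shows that $\psi^n\in E$, where $\psi$ is a constant multiple of a root or of a quotient of two roots. The function $\psi$ is not constant, and $\ord(\psi^n)=n\ord\psi$ at each place. This follows from the residues of the logarithmic derivative in characteristic $0$. In characteristic $p$ it follows because $\psi^{n-n'}$ is a $p^j$th power in $E$ for every integer $n'\equiv n\pmod{p^j}$. Hence $n\in\mathbb Q$.

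Now divide \eqref{tr} by $Y^{e/V}$. The left side becomes $\sum_xf_xx^\lambda\phi_i(x)$ with constants $f_x\ne0$. All ramification over $Y=0,\infty$ is tame, and we measure the order of a form relative to $dY/Y$. The right side has the same order at all places over $0$, and likewise over $\infty$. At the places where the omitted root tends to $0$ and to $\infty$, we see that these orders are $\ge0$ and $>0$, respectively.

Next take places where a root $x$ in the sum tends to $0$ or to $\infty$. The other terms again have these orders, hence so has $x^\lambda\phi_i(x)$. Write $\phi_i=(u_ix+v_i)\,dx/(xh^*)$. Then $\phi_i\ne0$ gives $\lambda\ge-1$, $v_i\ne0$ gives $\lambda\ge0$, and $u_i\ne0$ gives $\lambda<1$.
\end{proof}

We apply the lemma as follows. Let $s=e+w$. Here $w$ is a signed sum of powers $P'\to\infty$ of $p$, each of which divides $P$ or satisfies $K/P'\to0$. The integer $e$ is independent of $q$ and runs through a class modulo $V$.

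Replace $e$ by $e+V$. For all but finitely many $e$, $J$ is unchanged, $n$ is nonzero and increases by $K$, and $\lceil n/P'\rceil$ increases by $(K-1)/P'$ or by $0$, respectively. Since $\al_1^{K-1}=\al_2^{K-1}$ and $\be_1^{K-1}=\be_2^{K-1}$, the invertible matrices $B(\pm1,\lceil n/P'\rceil)^{(P')}$ change only by scalars. Suppose that the signs of $e$ and of the successive terms of $w$ alternate. Then \eqref{sum} and Lemma~\ref{car} give the hypothesis of Lemma~\ref{R} with independent $\phi_1,\phi_2$, and by \eqref{n},
\begin{equation}\label{lam}
V\lambda=\langle i_0-J\rangle\in\mathbb Q\cap[0,V).
\end{equation}
The value of $i_0$ can be prescribed by choosing the class of $e$.

\medskip
{\bf Case 1.} Assume that $p$ is constant. Take $s=e-P_1+q/P_0$ with $e>0$, where $P_0,P_1\to\infty$ divide $P$ and $P_0/S\to0$. Then
\[
J=\frac{c_0P}{P_0}+\Bigl\lfloor\frac1{P_0}-\frac{P_1-e+1/P_0}S\Bigr\rfloor.
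\]
If $P/S\to0$, take $P_1=P$ and $P_0=P/p^L$. The floor is $0$ or $-1$. By \eqref{lam}, $\langle c_0\rangle p^L$ is a rational number of absolute value at most $V$ for every $L$. This is impossible, since $\langle c_0\rangle\ne0$.

Otherwise choose $P_1$ with $0<\lim P_1/S<1$, and $P_0$ with $P_0/P_1\to0$. Then $\langle J\rangle=-1$, and $i_0=V-1$ contradicts \eqref{lam}.

\medskip
In the remaining cases $p\to\infty$.

{\bf Case 2.} Assume that $P-S\to+\infty$. First suppose that $P'/S$ has a finite nonzero limit for some power $P'<P$ of $p$. The form $d\log\prod_{x\in\A_1}(1-\be_1/x)$ is regular where $x_0\to0$ and has a pole where an element of $\A_1$ tends to $0$. So it is not of the form $\Lambda(Y)\,dY$, and $B(Vc,c)\ne0$ for infinitely many $c$.

Fix such a $c$ with $\lim cP'/S>2$, and take $s=e+VcP'$ with $e<0$, $V\mid e$. Then $\lceil n/P'\rceil\equiv c\pmod p$. So $B(Vc,\lceil n/P'\rceil)^{(P')}$ is nonzero and changes only by scalars as $e$ varies. Lemma~\ref{R} applies with $\lambda=-\lfloor s/(VS)\rfloor\le-2$, a contradiction.

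If there is no such $P'$, then there is $P'\mid P$ with $P'-S\to+\infty$ and $P'/S=o(p)$. Take $s=e+P'$ with $e<0$ and $i_0=0$. Then $1\le J=o(p)$. Since $\langle J\rangle$ is rational, $J$ is a constant positive integer, contrary to \eqref{lam}.

\medskip
Outside Case 2, either $VS-P\to+\infty$, or $V=1$ and $S-P$ is bounded. Take $s=P+e=Vl$ with $e$ large. Then $n=lK-jN$, where $j=0$ and $j=1$, respectively. With $z=x/\al_i-1$, \eqref{sum} gives
\begin{equation}\label{up}
\sum_i\Res_{\al_i}G^l(1+c_0lz^P)(\be_i/x)^j\om_{\be_i}=0.
\end{equation}
By \eqref{norm}, $\sum_i\Res_{\al_i}G^l\om_{\be_i}=0$ in $F$ for all $l\ge1$. By the Hilbert basis theorem these relations follow from finitely many of them. So they hold in $\overline\F_q$ for all $l$ simultaneously. Let $r_i\ne0$ be the value of $zR$ at $\al_i$. Then $(zR)^P\equiv r_i^P\pmod{z^P}$.

\medskip
{\bf Case 3.} Assume that $j=0$. Then \eqref{up} becomes
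\[
\sum_ir_i^P\al_i^l\Res_{\al_i}(x/\al_i)^{e/V}R^e\om_{\be_i}=0
\]
for all large $e\equiv-P\pmod V$. As in the proof of Lemma~\ref{R}, we obtain a form $\sum_i\sum_{x\in\A_i}f_x\,\om_{\be_i}(x)$ that has the same order at all places over $Y=0$. The constants $f_x\ne0$ are distinct within each $\A_i$, because $\gcd(e,V)=1$. The form is regular where $x_0\to0$, so it has no residues over $Y=0$.

At a place where $x\in\A$ tends to $0$, this says that $f_x$ is the mean of $V$ of the other constants. Embed the constants in $\mathbb C$ and take $|f_x|$ maximal. Then $V+1$ of them are equal. So $V=1$ and $r_1\al_1=r_2\al_2$. Put $w_i=\al_i/\be_i$. The relation $\sum_i\Res_{\al_i}G\om_{\be_i}=0$ now gives $w_1+w_2=2$.

On the other hand, $(1-\be_1/x)(1-\be_2/\varphi(x))$ is constant by \eqref{norm}, where $\varphi$ maps $\al_1\mapsto\al_2\mapsto\infty\mapsto\al_1$. Its values at these three points give $\al_2/\be_1=\al_1/\be_2$ and $w_1+w_2=1+\al_1/\be_2\ne2$, a contradiction.

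\medskip
{\bf Case 4.} Assume that $j=1$ and $V=1$. We have $(\be_i/x)\om_{\be_i}=\om_{\be_i}-\be_i\,dx/x^2$. For $2\le e<P$, the form $G^e\,dx/x^2$ has poles only at $\al_1,\al_2,\infty$, of order at most $P$. As in Lemma~\ref{car}, $\Res_{\al_i}G^{P+e}dx/x^2$ is a combination of its residues at $\al_1,\al_2$, with coefficients independent of $e$. So \eqref{up} becomes
\[
\sum_i\Res_{\al_i}G^e\bigl(u_i\,dx/x^2+e\,v_i\,\om_{\be_i}/x\bigr)=0
\]
for all large $e$, with $u_i\in F$ and $v_i\in F^*$.

Move the second residue to $\al_1$ by $\varphi$. We get $\Res_{\al_1}G^e(\phi+e\psi)=0$, where $\psi=(v_1/x-v_2/\varphi(x))\om_{\be_1}$ and $\phi$ has poles only where $G=0$. Integration by parts gives
\[
\phi-d\Bigl(\frac\psi{dG/G}\Bigr)=\Lambda(G)\,dG,\qquad\Lambda\in F[Y^{\pm1}].
\]
Hence $\psi$ vanishes at the four zeros of $dG/G$, counted with multiplicity. But $\psi$ is nonzero and has at most two zeros. This completes the tame case, and with it the proof of Theorem~A.

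\subsection{The case $k/N>\theta$, proof that $K=1$ in the wild case}\

Here $V=p=2$. By \S\ref{mon}, $t$ is inert and $t=1+m^{-2}$. Put $y=\rho^{1/2}$, $\sigma=y+1/y$ and $\nu=1/m=1+\sigma$. The order $o$ of $y$ divides $N$ and $K-1$. It is odd, and $o\ge5$ because $\sigma\nu\ne0$. By \eqref{n}, $2n\equiv s\pmod o$.

After scaling $x$ and $R$ we have $\al_i=y^{\pm1}$, $\be_i=\nu y^{\pm1}$ and $R=1+\sigma^2(x+1)/(x^2+\sigma x+1)$. For $z=\nu y,\ \nu/y,\ y,\ 1/y$, the residue of $x^jR\om_z$ at $y$ is, respectively,
\[
\nu y^{j-1}(y+1),\quad\nu y^{j-1},\quad y^{j-1}\bigl(1+(j-1)\sigma(y+1)\bigr),\quad y^{j-2}(y+1).
\]
Let $P'$ be a power of $2$ with $2\le P'<q$. For $s=P'\pm1$, let $D_\pm$ be the residue of $2n+P'$ modulo $2P'$ in $(-P',P']$. By Lemma~\ref{car}, the sum of residues in \eqref{sum} for $s=P'+1$ equals
\[
\nu\sigma^{P'/2}\bigl(\sigma^{1/2}+y^{D_+-3/2}+y^{3/2-D_+}\bigr).
\]
If $n=0$, then $y^{P'}=1/y$, and this is $\nu^2\sigma^2$, whereas it should equal $R(0)^s=\nu^4$. So $n\ne0$, and the expression vanishes.

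We also apply this with $q/P'$ in place of $P'$. Suppose that the value of $n$ for $s=P'-1$ is $P'n'+n_0$ with $-P'<n_0\le0$. Then its value for $s=q/P'+1$ is $n'-n_0q/P'$, and the corresponding $D_+$ is $2n'-q/P'$. Multiplying the resulting congruence by $P'$, we obtain altogether
\begin{equation}\label{D}
D_+\equiv1\text{ or }2,\qquad D_-\equiv0\text{ or }P'\pmod o.
\end{equation}
Let $i_\pm=\lceil J/2\rceil$ for $s=P'\pm1$, so that $i_-\le i_+$. By \eqref{n},
\[
D_+\equiv c_0P+2-2i_+,\qquad D_-\equiv-c_0P-2i_-\pmod{2P'}.
\]
If $S\le P/2+1$, the least $P'$ with $P'+1\ge S$ has $D_+=0$, contrary to \eqref{D}. So $S>P/2+1$. Now $P'=P$ shows that either $P\equiv1\pmod o$ and $S>P-1$, or $P\equiv2\pmod o$ and $S\le P+1$.

For $P'=2P,4P,8P$, let $E$ be the residue of $c_0P$ modulo $2P'$ with $|E|<P'$. Then \eqref{D} reads
\[
E-2i_+\equiv0\text{ or }-1,\qquad E+2i_-\equiv0\text{ or }-P'\pmod o.
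\]

Let $P\equiv1$. For $P'=2P$ we have $E=\pm P$ and $i_+\le1$. The only solution is $o=5$, $E=P$, $i_\pm=1$. For $P'=4P$ we then have $E\in\{P,-3P\}$ and $1\le i_\pm\le2$, and there is no solution.

Let $P\equiv2$. For $P'=2P$ we have $E=\pm P$ and $1\le i_\pm\le2$. The only solution is $o=5$, $E=-P$, $(i_-,i_+)=(1,2)$, so $|3S-2P|\le1$. For $P'=4P$ we then have $i_\pm=3$, which forces $E=3P$. For $P'=8P$ we have $i_\pm=6$ and $E\in\{3P,-5P\}$, and there is no solution.

Thus $K=1$, and Theorem~B is proved.

\end{document}
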